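\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\smallskip}{\vspace{.1in}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Hess}{{\rm Hess}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf 0}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Optimal Connectivity for Real Quadrics]{The Optimal Connectivity Bound for Intersections of Real Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
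If every non-zero member of a $k$-dimensional space of real quadratic forms has Witt index at least $i+k+1$, then the non-singular common zeros form an $i$-connected space. This bound is best possible for all $i\ge0$ and $k\ge1$. For intersections without singular points and $i\ne 1$ we also find the best bound, which depends on a Radon--Hurwitz number.
\end{abstract}
\maketitle

By the Lefschetz hyperplane theorem, a complex intersection of a few quadrics in many variables has the homotopy groups of projective space in low degrees. Over the real numbers, what matters is the signature of the forms and not the number of variables. A non-degenerate form of signature $(p,q)$ cuts out
\[S^{p-1}\times S^{q-1}\]
on the unit sphere, and this space is $i$-connected exactly when the Witt index $\min(p,q)$ is at least $i+2$. Larsen and Lindenstrauss \cite{LL} showed that for a linear system of any dimension, a large enough lower bound on the Witt indices still forces $i$-connectivity. In this paper we determine how large the bound has to be.

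Let $V$ be a real vector space of dimension $n$, and let $W\subset\Sym^2V^*$ be a subspace of dimension $k\ge1$. For $\bw\in W$ we abbreviate $\bw(\bv,\bv)$ to $\bw(\bv)$, and we write $(\ind^+\bw,\ind^-\bw)$ for the signature. For $\bv\in V$, put $W_\bv=\{\bw\in W\mid \bw(\bv,-)=0\}$, and define
\[Y_W=\{\bv\in V\mid \bw(\bv)=0\ \text{for all}\ \bw\in W\},\qquad
Y_W^{ns}=\{\bv\in Y_W\mid W_\bv=0\}.\]
Thus $Y_W^{ns}$ is the set of real points at which the intersection is smooth of codimension $k$ as a scheme. It is homotopy equivalent to $Y_W^{ns}/\R_{>0}$, which is a double cover of its image $\Proj Y_W^{ns}$ in $\Proj V$.

\begin{definition}
Following \cite{LL}, we call $W$ \emph{$m$-admissible} if $\ind^+\bw\ge m$ and $\ind^-\bw\ge m$ for every non-zero $\bw\in W$. If both are equal to $m$ for every non-zero $\bw\in W$, we say that $W$ has \emph{constant signature $(m,m)$}. The forms are allowed to be degenerate.
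\end{definition}

The main theorem of \cite{LL} (Theorem 12 there) says that $Y_W^{ns}$ is $i$-connected if $W$ is $(k^2+2ik+3k+2)$-admissible, and that it stays $i$-connected when subvarieties of $V$ of codimension at least $k^2+2ik+i+6k-2$ are removed. We prove the following.

\begin{theorem}\label{IntroThm}
Let $i\ge0$ and $k\ge1$. If $W$ is $k$-dimensional and $(i+k+1)$-admissible, then $Y_W^{ns}$ is $i$-connected. For each such $i$ and $k$, there is a $k$-dimensional $(i+k)$-admissible $W$ for which $Y_W^{ns}$ is not $i$-connected.
\end{theorem}

This is contained in Theorem~\ref{MainTheorem} below, which also lowers the codimension bound to its optimal value $i+k+2$. Proposition~\ref{Borderline} identifies the extremal systems: for $k\ge2$ and $i\ne1$, an $(i+k)$-admissible system fails to give an $i$-connected space if and only if it has constant signature $(i+k,i+k)$.

Call $W$ \emph{non-singular} if $Y_W^{ns}=Y_W\setminus\{\bz\}$, as is the case for generic $W$. For such systems the bound can sometimes be lowered, but only by one. Let $\rho$ be the Radon--Hurwitz function: $\rho(m)=8a+2^b$ if $m$ is an odd multiple of $2^{4a+b}$ with $0\le b\le3$.

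\begin{theorem}\label{SmoothThm}
For $i\ge0$ and $k\ge1$, let $m_0(i,k)$ be the least $m$ such that $Y_W^{ns}$ is $i$-connected for every non-singular $m$-admissible $W$ of dimension $k$. Then $i+k\le m_0(i,k)\le i+k+1$, and
\[m_0(i,k)=\begin{cases}
i+k+1&\text{if } k\le\rho(i+k)+1,\\
i+k&\text{if } k>\rho(i+k)+1\text{ and }i\ne1.
\end{cases}\]
\end{theorem}

In the remaining case, where $i=1$ and $k\notin\{1,2,3,7\}$, we show that $(k+1)$-admissibility makes the fundamental group perfect. We do not know whether it makes it trivial.

Two earlier results point to a linear bound. The first is the case $i=-1$: a $k$-admissible system has a non-singular zero. This is known in control theory, where it underlies the Agrachev--Sarychev index lemma (see \cite{ASar} and \cite[Ch.~20]{ASac}). The second is the spectral sequence of Agrachev \cite{Ag} for non-singular systems, and of Agrachev and Lerario \cite[Theorem~A]{AL} for arbitrary ones. It implies that for $m$-admissible $W$, the whole variety $\Proj Y_W$ has the mod $2$ homology of projective space in degrees below $m-k$. That statement does not control the fundamental group or the effect of deleting the singular points. Theorem~\ref{SmoothThm} shows that allowing singular points does change the optimal bound.

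In place of the lines and lifting arguments of \cite{LL}, our proof uses Morse theory. The cone $Y_W$ is contractible, and we pass from it to $Y_W^{ns}$ by deleting the singular strata one at a time. A deletion leaves the low homotopy groups unchanged if the link of the stratum is highly connected. This principle is familiar from the theory of rectified homotopical depth \cite{HL}. Each link is the zero set on a sphere of a small perturbation $F$ of a quadratic map, and we bound its connectivity by estimating the Morse indices of $|F|^2$, as Bott \cite{Bo} and Milnor \cite[\S5]{Mi2} did in the complex case. Nothing is lost in passing to a link, for two reasons. Eliminating a non-singular equation lowers the number of equations by one and the admissibility by at most one, as in the proof of the case $i=-1$. Taking a slice transverse to the stratum does not lower the admissibility at all. For optimality we compute one more homology group, using the model for the complement of $Y_W$ from \cite{Ag,AL}.

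\smallskip

A space is $(-1)$-connected if it is non-empty. A map is $c$-connected if, for all base points, it is bijective on $\pi_p$ for $p<c$ and surjective on $\pi_c$. Dimensions of real varieties are those of their sets of real points. By \emph{general position} we mean the following consequence of transversality: if $X$ is a closed semialgebraic subset of codimension at least $d$ in a smooth semialgebraic manifold $M$, then $M\setminus X\to M$ is $(d-1)$-connected.

We write $E\colon V\to W^*$ for the map $E(\bv)(\bw)=\bw(\bv)$, so that $Y_W=E^{-1}(\bz)$. The image of $dE_\bv$ is the annihilator of $W_\bv$. Hence $Y_W^{ns}$ is a submanifold of $V$ of codimension $k$ with trivial normal bundle. We also put
\[N_W=\{\bv\in V\mid W_\bv\ne0\},\qquad \Sigma=Y_W\cap N_W=Y_W\setminus Y_W^{ns}.\]
Both are closed algebraic sets. The elements of $N_W$ are the \emph{null vectors} of \cite{LL}.

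\smallskip

Our first lemma is the Morse-theoretic estimate, in a form that allows for perturbation.

\begin{lemma}\label{MorseLemma}
Let $U$ be a Euclidean space with unit sphere $S$, and let $j\ge1$ and $c\ge0$. Let $Q\colon U\to\R^j$ be a homogeneous quadratic map such that $\ind^-\langle\lambda,Q\rangle\ge j+c$ for every non-zero $\lambda\in\R^j$. If $F\colon S\to\R^j$ is smooth, semialgebraic, and sufficiently close to $Q|_S$ in the $C^2$ topology, then $F^{-1}(\bz)$ is $(c-1)$-connected.
\end{lemma}

\begin{proof}
By the index of a critical point, degenerate or not, we mean the number of negative eigenvalues of the Hessian. Consider the following property of $F$.
\begin{itemize}
\item[$(*)$] For every unit vector $\lambda\in\R^j$, each critical point of $\langle\lambda,F\rangle$ with non-negative critical value has index at least $j+c$.
\end{itemize}
The map $Q|_S$ has this property. Indeed, a critical point $\bx\in S$ of $q=\langle\lambda,Q\rangle$ is an eigenvector of $q$ with eigenvalue $q(\bx)$, and the Hessian there is the form $2(q(\bu)-q(\bx)|\bu|^2)$ on $\bx^\perp$. If $q(\bx)\ge0$, then the sum of the negative eigenspaces of $q$ lies in $\bx^\perp$, and the Hessian is negative definite on it.

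Property $(*)$ also holds for all $F$ sufficiently $C^2$-close to $Q|_S$. Otherwise there would be maps $F_\nu\to Q|_S$ violating it at pairs $(\lambda_\nu,\bx_\nu)$, which we may assume converge to a pair $(\lambda,\bx)$. Then $\bx$ is a critical point of $\langle\lambda,Q\rangle|_S$ with non-negative value, so the Hessian there has at least $j+c$ negative eigenvalues. The same is then true of the Hessian of $\langle\lambda_\nu,F_\nu\rangle$ at $\bx_\nu$ for large $\nu$, a contradiction.

Now let $F$ satisfy $(*)$, and put $f=\frac12|F|^2$. Let $\bx$ be a critical point of $f$ with $f(\bx)>0$, and put $\lambda=F(\bx)/|F(\bx)|$. Then $\langle\lambda,dF_\bx\rangle=0$. So $\bx$ is a critical point of $\langle\lambda,F\rangle$ with positive value, and $dF_\bx$ has rank at most $j-1$. Moreover,
\[\Hess_\bx f(\bu)=|F(\bx)|\,\Hess_\bx\langle\lambda,F\rangle(\bu)+|dF_\bx(\bu)|^2.\]
The first term is negative definite on a subspace of dimension $j+c$, and the second vanishes on a subspace of codimension at most $j-1$. Hence $\bx$ has index at least $c+1$ as a critical point of $f$.

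Since $f$ is semialgebraic, every small enough $a>0$ is a regular value, and the inclusion of $F^{-1}(\bz)$ in $S_a=\{f\le a\}$ is a homotopy equivalence \cite{Du}. A $C^2$-small perturbation of $f$, supported in $\{f>a\}$, makes the critical points in that set non-degenerate and keeps their indices at least $c+1$ \cite[\S22]{Mi1}. So up to homotopy, $S$ is obtained from $S_a$ by attaching cells of dimension at least $c+1$, and $S_a\to S$ is $c$-connected. In particular $S_a$ is non-empty. Finally, the hypothesis for $\lambda$ and $-\lambda$ gives $\dim U\ge2(j+c)$, so $S$ is $c$-connected. Therefore $S_a$ is $(c-1)$-connected.
\end{proof}

We use the following standard facts about stratifications (see \cite[\S9.7]{BCR}, \cite[Part~I, Ch.~1]{GM} and \cite{Ma}). There is a Whitney stratification of $Y_W$ by finitely many connected semialgebraic manifolds, on each of which the semialgebraic function $\bv\mapsto\dim W_\bv$ is constant. We fix one. The frontier of each stratum is a union of strata of smaller dimension, and $\Sigma$ is a union of strata.

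Given a stratum $A$, choose a point $\bv\in A$, a submanifold $P\subset V$ through $\bv$ with $T_\bv P\oplus T_\bv A=V$, and a Riemannian metric near $\bv$. The \emph{link} $L_A$ is the set of points of $Y_W\cap P$ at distance $\epsilon$ from $\bv$, for small $\epsilon>0$. Up to homeomorphism it depends only on $A$. The stratum $A$ has arbitrarily small open neighborhoods in $Y_W$ which are locally trivial bundles over $A$, with fiber the open cone on $L_A$ and with $A$ as the section of cone points.

\begin{lemma}\label{LinkLemma}
If $W$ is $m$-admissible and $m\ge k$, then the link of every stratum $A\subset\Sigma$ is $(m-k-1)$-connected.
\end{lemma}

\begin{proof}
Put $c=m-k$. Choose $\bv\in A$, and let $j=\dim W_\bv\ge1$ and
\[T=\ker dE_\bv=\{\bu\in V\mid \bw(\bv,\bu)=0\ \text{for all}\ \bw\in W\}.\]
This subspace has codimension $k-j$, so every non-zero $\bw\in W$ satisfies
\[\ind^-(\bw|_T)\ge m-(k-j)=j+c.\]
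Since $E$ vanishes on $A$, we have $T_\bv A\subset T$.

We claim that $\bw(T_\bv A,T)=0$ for all $\bw\in W_\bv$. Let $\bv(t)$ be a smooth path in $A$ with $\bv(0)=\bv$. The spaces $W_{\bv(t)}$ are the kernels of a smooth family of linear maps of constant rank, so there is a smooth path $\bw_t\in W_{\bv(t)}$ with $\bw_0=\bw$. For $\bu\in T$, differentiating $\bw_t(\bv(t),\bu)=0$ at $t=0$ gives
\[\bw(\dot\bv(0),\bu)=-\dot\bw_0(\bv,\bu)=0,\]
because $\dot\bw_0\in W$. This proves the claim.

Choose complements $T=T_\bv A\oplus U$ and $V=T\oplus C$, and an inner product making $T_\bv A$, $U$ and $C$ orthogonal. By the claim,
\begin{equation}\label{sliceindex}
\ind^-(\bw|_U)=\ind^-(\bw|_T)\ge j+c\qquad\text{for all non-zero }\bw\in W_\bv.
\end{equation}
Extend a basis of $W_\bv$ to a basis of $W$, and accordingly write $E=(E',E'')$, with values in $\R^j\times\R^{k-j}$. The differential $dE''_\bv$ vanishes on $U$ and is an isomorphism on $C$. By the implicit function theorem, the zeros of $E''$ near $\bv$ in the slice $P=\bv+U+C$ are the points $\bv+\bu+\phi(\bu)$, where $\phi$ is a smooth semialgebraic map from a ball about $\bz$ in $U$ to $C$, with $\phi(\bz)=\bz$ and $d\phi_\bz=0$. The components of $E'$ lie in $W_\bv$, so
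\[E'(\bv+\bu+\phi(\bu))=E'(\bu+\phi(\bu)).\]

We compute the link using $P$ and the metric which is Euclidean in the local coordinates
\[T_\bv A\oplus U\oplus C\ni(\ba,\bu,\bc)\longmapsto \bv+\ba+\bu+\bc+\phi(\bu).\]
After rescaling by $\epsilon$, the link becomes the zero set, on the unit sphere of $U$, of
\[F_\epsilon(\bu)=E'\bigl(\bu+\epsilon^{-1}\phi(\epsilon\bu)\bigr).\]
The map $\bu\mapsto\epsilon^{-1}\phi(\epsilon\bu)$ and its first two derivatives are $O(\epsilon)$ on the closed unit ball. So $F_\epsilon$ converges in $C^2$ to the restriction of the quadratic map $E'|_U$. By (\ref{sliceindex}) and Lemma~\ref{MorseLemma}, the link is $(c-1)$-connected.
\end{proof}

\begin{proposition}\label{Connectivity}
If $W$ is $m$-admissible and $m\ge k$, then $Y_W^{ns}$ is $(m-k-1)$-connected.
\end{proposition}

\begin{proof}
Again put $c=m-k$. List the strata in $\Sigma$ as $A_1,\ldots,A_r$, in order of non-decreasing dimension, and put $Z_s=Y_W\setminus(A_1\cup\cdots\cup A_s)$. Each $Z_s$ is open in $Y_W$, and
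\[Y_W^{ns}=Z_r\subset\cdots\subset Z_1\subset Z_0=Y_W.\]
As $Y_W$ is a cone, it is contractible. It is therefore enough to show that each inclusion $Z_s\to Z_{s-1}$ is $c$-connected.

Let $G\subset Z_{s-1}$ be an open neighborhood of $A_s$ which is a bundle of cones as above. The projection $G\to A_s$ is a weak equivalence. Its restriction $G\setminus A_s\to A_s$ is a bundle with fiber $L_{A_s}\times(0,1)$, which is $(c-1)$-connected by Lemma~\ref{LinkLemma}. Hence $G\setminus A_s\to G$ is $c$-connected.

The open sets $Z_s$ and $G$ cover $Z_{s-1}$ and intersect in $G\setminus A_s$. So $Z_{s-1}$ is weakly equivalent to the homotopy pushout of
\[Z_s\longleftarrow G\setminus A_s\longrightarrow G.\]
Up to weak equivalence, $G$ is obtained from $G\setminus A_s$ by attaching cells of dimension greater than $c$, and so $Z_{s-1}$ is obtained from $Z_s$ in the same way.
\end{proof}

We turn to the next homology group, $H_{m-k}(Y_W^{ns})$. It will be read off from the homology of $V\setminus Y_W$, and for this we need to know that $\Sigma$ is small.

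\begin{lemma}\label{NullLemma}
If $W$ is $m$-admissible, then $N_W$ has codimension at least $2m-k+1$ in $V$. The codimension is at least $2m-k+2$ unless $W$ has constant signature $(m,m)$.
\end{lemma}

\begin{proof}
The set $N_W$ is the projection to $V$ of
\[I=\{([\bw],\bv)\in\Proj W\times V\mid \bw(\bv,-)=0\}.\]
Every non-zero $\bw$ has rank at least $2m$, so $\dim I\le(k-1)+(n-2m)$. If $W$ does not have constant signature $(m,m)$, then the forms of rank $2m$ make up a proper algebraic subset of $\Proj W$, of dimension at most $k-2$. The fibers of $I$ over the other points have dimension at most $n-2m-1$. Hence $\dim I\le n-2m+k-2$.
\end{proof}

Fix inner products on $V$ and $W$, and let $S(W)\cong S^{k-1}$ be the unit sphere of $W$. Let $V_\bw^+$ be the sum of the positive eigenspaces of $\bw$, and put
\[D_a=\{\bw\in S(W)\mid\ind^+\bw=a\}.\]
On $D_a$ the $a$ largest eigenvalues are separated from the others, so $V_\bw^+$ varies continuously. Its orthogonal complements form a vector bundle of rank $n-a$ over $D_a$. We write $\cO$ for the orientation local system of this bundle, with coefficients in $R=\Z$ or $\Z/2$. The next lemma is a variant of the computation in \cite{Ag} and \cite[\S2]{AL}.

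\begin{lemma}\label{DualLemma}
If $W$ is $m$-admissible and $m\ge k$, there is an exact sequence
\[0\to H^{k-1}(D_m;\cO)\to\tilde H_{m-1}(V\setminus Y_W;R)\to\tilde H_{m-1}(S^{k-1};R)\to0.\]
\end{lemma}

\begin{proof}
Let $M=S(W)\times V$, an orientable manifold of dimension $d=n+k-1$, and let
\[B=\{(\bw,\bv)\in M\mid\bw(\bv)>0\},\qquad K=M\setminus B.\]
The projection $B\to V\setminus Y_W$ is a bundle whose fibers are open hemispheres, so it is a homotopy equivalence. By Poincar\'e--Alexander duality, $H_p(M,B)\cong H_c^{d-p}(K)$.

Let $K_a$ be the part of $K$ lying over $D_a$. It is empty for $a<m$, and each union $K_m\cup\cdots\cup K_a$ is closed in $K$. For $(\bw,\bv)\in K_a$, write $\bv=\bv^++\bv'$ with $\bv^+\in V_\bw^+$ and $\bv'\perp V_\bw^+$. The homotopy $(\bw,t\bv^++\bv')$, $0\le t\le1$, retracts $K_a$ onto the total space of the bundle $(V_\bw^+)^\perp$. It is a proper homotopy, because the inequality $\bw(\bv^+)\le-\bw(\bv')$ bounds $|\bv^+|$ by a multiple of $|\bv'|$, uniformly on compact subsets of $D_a$. The Thom isomorphism now gives
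\[H_c^{d-p}(K_a)\cong H_c^{k-1+a-p}(D_a;\cO).\]
As $\dim D_a\le k-1$, this group vanishes for $a>p$.

By the long exact sequences of cohomology with compact supports, $H_c^{q}(K\setminus K_m)=0$ for $q\ge d-m$, and so $H_c^{d-p}(K)\cong H_c^{d-p}(K_m)$ for $p\le m$. Since $D_m$ is compact, we obtain
\[H_{m-1}(M,B)=0,\qquad H_m(M,B)\cong H^{k-1}(D_m;\cO).\]
Also $M\simeq S^{k-1}$, so $H_m(M)=0$. The lemma follows from the reduced homology sequence of the pair $(M,B)$.
\end{proof}

\begin{proposition}\label{Borderline}
Let $i\ge0$ and $m=i+k$, and let $W$ be $m$-admissible.
\begin{enumerate}
\item If $W$ has constant signature $(m,m)$, then $\tilde H_i(Y_W^{ns};\Z/2)\ne0$, so $Y_W^{ns}$ is not $i$-connected.
\item If $W$ does not have constant signature $(m,m)$ and $k\ge2$, then $\tilde H_i(Y_W^{ns};\Z)=0$. If in addition $i\ne1$, then $Y_W^{ns}$ is $i$-connected.
\end{enumerate}
\end{proposition}

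\begin{proof}
The manifold $Y_W^{ns}$ is closed in $V'=V\setminus\Sigma$ and has trivial normal bundle of rank $k$. Hence $H_m(V',V\setminus Y_W)\cong H_i(Y_W^{ns})$, and there is an exact sequence
\[H_m(V')\to H_i(Y_W^{ns})\xrightarrow{\ \partial\ }\tilde H_{m-1}(V\setminus Y_W)\to\tilde H_{m-1}(V').\]
By Lemma~\ref{NullLemma}, $\Sigma$ has codimension at least $2m-k+1\ge m+1$. By general position $V'$ is $(m-1)$-connected, so $\partial$ is surjective.

In case (1), take $R=\Z/2$. Here $D_m=S(W)$, so $H^{k-1}(D_m;\cO)\ne0$. By Lemma~\ref{DualLemma}, $H_i(Y_W^{ns};\Z/2)$ has dimension at least $1$ if $i>0$, and at least $2$ if $i=0$.

In case (2), take $R=\Z$. Now $\Sigma$ has codimension at least $m+2$, so $V'$ is $m$-connected and $\partial$ is an isomorphism. Also $D_m\ne S(W)$, since $\ind^-\bw=\ind^+(-\bw)$. Triangulate $S(W)$ so that $D_m$ is a subcomplex. As $S(W)$ is a connected manifold of dimension $k-1\ge1$, the $(k-1)$-simplices of a proper subcomplex can be collapsed away one after another. Thus $H^{k-1}(D_m;\cO)=0$, and Lemma~\ref{DualLemma} gives
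\[H_i(Y_W^{ns};\Z)\cong\tilde H_{m-1}(S^{k-1};\Z).\]
This is $\Z$ for $i=0$ and zero for $i>0$. For $i=0$ we conclude that $Y_W^{ns}$ is connected. For $i\ge2$ it is $(i-1)$-connected by Proposition~\ref{Connectivity}, and hence $i$-connected by the Hurewicz theorem.
\end{proof}

We can now prove the full form of Theorem~\ref{IntroThm}.

\begin{theorem}\label{MainTheorem}
Let $i\ge-1$ and $k\ge1$. Let $W\subset\Sym^2V^*$ be $k$-dimensional and $(i+k+1)$-admissible, and let $X\subset V$ be a closed semialgebraic set of codimension at least $i+k+2$. Then $Y_W^{ns}\setminus X$ is $i$-connected.

For every $i\ge0$ and $k\ge1$, both bounds are optimal:
\begin{enumerate}
\item there is a $k$-dimensional $(i+k)$-admissible $W$ for which $Y_W^{ns}$ is not $i$-connected;
\item for every $k$-dimensional $(i+k+1)$-admissible $W$, there is an algebraic cone $X\supset N_W$ of codimension $i+k+1$ for which $Y_W^{ns}\setminus X$ is not $i$-connected.
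\end{enumerate}
\end{theorem}

In \cite{LL} the set $X$ is assumed to contain $N_W$, and then $Y_W^{ns}\setminus X$ is the space $Y_W\setminus X$ considered there.

\begin{proof}
By Proposition~\ref{Connectivity}, $Y_W^{ns}$ is an $i$-connected manifold of dimension $n-k$. The set $X\cap Y_W^{ns}$ has codimension at least $i+2$ in it. By general position, $Y_W^{ns}\setminus X\to Y_W^{ns}$ is $(i+1)$-connected, so $Y_W^{ns}\setminus X$ is $i$-connected.

\smallskip

For (1), put $m=i+k$ and $V=(\R^m)^{k+1}$, with points $(\bx,\by_1,\ldots,\by_k)$. Let $W$ be spanned by the forms
\[\langle\bx,\by_1\rangle,\ \ldots,\ \langle\bx,\by_k\rangle.\]
A non-trivial combination $\langle\bx,\sum\xi_s\by_s\rangle$ is the pullback of the hyperbolic form on $\R^m\times\R^m$ by a surjective linear map. So $W$ has constant signature $(m,m)$, and Proposition~\ref{Borderline}(1) applies.

\smallskip

For (2), note that $Y_W^{ns}$ is non-empty and has dimension $n-k\ge i+2$, as $n\ge2(i+k+1)$. So there is a linear map $\pi\colon V\to\R^{i+1}$ which vanishes at some point of $Y_W^{ns}$ and is surjective on the tangent space there. The existence of such a point is an open condition on $\pi$. Since $\bz\notin Y_W^{ns}$, parametric transversality lets us assume in addition that $\bz$ is a regular value of $\pi|_{Y_W^{ns}}$. Put
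\[X=(Y_W\cap\ker\pi)\cup N_W.\]
Here $Y_W^{ns}\cap\ker\pi$ has codimension $i+k+1$ in $V$, and $N_W$ has larger codimension by Lemma~\ref{NullLemma}. The map $\pi\colon Y_W^{ns}\to\R^{i+1}$ has a section over a small ball about $\bz$. Therefore $\pi\colon Y_W^{ns}\setminus X\to\R^{i+1}\setminus\{\bz\}$ is surjective on $\tilde H_i$, and $Y_W^{ns}\setminus X$ is not $i$-connected.
\end{proof}

The admissibility bound is also optimal for $i=-1$ when $k$ is odd or $k=2$. For $k=1$ take a definite form, and for $k=2$ take $x^2-y^2$ and $xy$ on $\R^2$. For odd $k\ge3$, let $V$ consist of pairs $(\bx,A)$ with $\bx\in\R^k$ and $A$ a skew-symmetric $k\times k$ matrix. The forms $\langle\xi,A\bx\rangle$ with $\bz\ne\xi\in\R^k$ have signature $(k-1,k-1)$. If $A\bx=\bz$, then since $\det A=0$ there is a non-zero $\xi\in\ker A$ with $\bx\in\R\xi$, and the corresponding form lies in $W_{(\bx,A)}$. So $Y_W^{ns}$ is empty. We leave open whether $(k-1)$-admissibility guarantees a non-singular zero for even $k\ge4$.

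\begin{proof}[Proof of Theorem~\ref{SmoothThm}]
Put $m=i+k$. Theorem~\ref{MainTheorem} gives $m_0(i,k)\le m+1$.

Suppose first that $k\le\rho(m)+1$. By the Radon--Hurwitz construction, there is a $(k-1)$-dimensional space of real $m\times m$ matrices whose non-zero members are invertible. As $A$ ranges over this space and $t$ over $\R$, the forms
\[t(|\bx|^2-|\by|^2)+\langle\bx,A\by\rangle\]
on $\R^m\times\R^m$ make up a $k$-dimensional system of constant signature $(m,m)$. It is non-singular because its non-zero members are non-degenerate. By Proposition~\ref{Borderline}(1), $m_0(i,k)=m+1$.

\smallskip

From now on suppose that $k>\rho(m)+1$, so that $k\ge3$. We claim that a non-singular $W$ cannot have constant signature $(m,m)$. Suppose it does, and let $\bv\ne\bz$ lie in the kernel of a non-zero $\bw\in W$. By non-singularity $\bv\notin Y_W$, so $\bw'(\bv)>0$ for some $\bw'\in W$. For small $t>0$, the form $\bw+t\bw'$ is positive definite on $V_\bw^+\oplus\R\bv$, since it is positive definite on $V_\bw^+$ and its Schur complement is $t\bw'(\bv)+O(t^2)$. This subspace has dimension $m+1$, which is impossible. So all non-zero forms in $W$ are non-degenerate, and $n=2m$. But by the theorem of Adams, Lax and Phillips \cite{ALP}, a space of real symmetric $2m\times2m$ matrices whose non-zero members are invertible has dimension at most $\rho(m)+1$. This proves the claim.

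Proposition~\ref{Borderline}(2) therefore applies to every non-singular $m$-admissible $W$. It gives $m_0(i,k)\le m$ for $i\ne1$, and for $i=1$ it shows that $\pi_1(Y_W^{ns})$ is perfect.

\smallskip

It remains to prove that $m_0(i,k)\ge m$ for all $i\ge0$. For this we construct a non-singular $(m-1)$-admissible system with $\tilde H_i(Y_W^{ns})\ne0$. Take variables $z\in\R$, $\bx\in\R^{k-1}$, $\bu\in\R^i$ and $\by=(\by_s^+,\by_s^-)_{1\le s\le k-1}$, where each $\by_s^\pm\in\R^{m-1}$. Let $W$ be spanned by
\begin{align*}
q_0&=z^2+|\bx|^2+|\bu|^2-|\by|^2,\\
q_s&=4zx_s+|\by_s^+|^2-|\by_s^-|^2\qquad(1\le s\le k-1).
\end{align*}
Consider a non-trivial combination $\bw=tq_0+\sum\xi_sq_s$. If $t>0$, then $\bw$ is positive definite on the space of the variables $(\bx,\bu)$, which has dimension $m-1$. If $t\le0$, then one of the numbers $-t\pm\xi_s$ is positive, and $\bw$ is positive definite on the space of the corresponding $\by_s^\pm$. So $W$ is $k$-dimensional and $(m-1)$-admissible.

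The positively homogeneous map $g=(z-|\bx|,\bu)\colon V\to\R^{i+1}$ has no zero on $Y_W\setminus\{\bz\}$. Indeed, where $g$ and $q_0$ vanish we have $|\by|^2=2z^2$, and the equations $q_s=0$ then give
\[4z^2=|4z\bx|\le|\by|^2=2z^2.\]
Thus $z=0$, and all the variables vanish.

Fix $\by^0$ of length $1$ whose $2k-2$ blocks all have the same length. The $i$-sphere
\[S_0=\{z^2+|\bu|^2=1,\ \bx=\bz,\ \by=\by^0\}\]
lies in $Y_W$. It lies in $Y_W^{ns}$, because if $\bv\in S_0$ and $\bw\in W_\bv$, then $-t\pm\xi_s=0$ for all $s$ and both signs. The map $g$ takes $S_0$ homeomorphically onto the unit sphere of $\R^{i+1}$.

Now perturb $q_0,\ldots,q_{k-1}$ slightly, obtaining a system $W'$. By compactness of the unit spheres of $W$ and $V$, this system is still $(m-1)$-admissible, and $g$ has no zero on $Y_{W'}\setminus\{\bz\}$. By the implicit function theorem along the compact set $S_0$, there is a continuous map $S_0\to Y_{W'}^{ns}$ close to the inclusion. Its composite with $g$ is a homotopy equivalence $S_0\to\R^{i+1}\setminus\{\bz\}$, so $\tilde H_i(Y_{W'}^{ns})\ne0$. Finally, the evaluation map
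\[(\Sym^2V^*)^k\times(V\setminus\{\bz\})\to\R^k\]
is a submersion. By parametric transversality, almost every perturbation $W'$ is non-singular.
\end{proof}

\end{document}
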